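# Block Pumping and the Cost of Downward Closures for Multiple Context-Free Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multiple context-free grammars (MCFG) describe the traces of bounded-treewidth systems, and downward closures turn these traces into finite-state abstractions. Aiswarya, Baumann, Saivasan, Schütze and Zetzsche construct a doubly exponential NFA for the downward closure of an MCFG of fixed dimension. For unbounded dimension their bound is five-fold exponential, and they ask whether two exponentials suffice.

We show that three exponentials are necessary and sufficient. Two suffice as soon as either the dimension or the alphabet is fixed. All these upper bounds are achieved by *deterministic* automata. Except for the fixed-alphabet bound, they also hold for grammars that may copy their arguments. The proofs rest on a block pumping lemma for downward closures.

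## 1. Introduction

**Downward closures.** The downward closure $L{\downarrow}$ of a language $L$ consists of the words obtained by deleting letters from words of $L$. It is always regular [7]. In many verification tasks an infinite-state component can be replaced by an automaton for the downward closure of its traces. The size of that automaton then governs the cost of the analysis.

**Multiple context-free grammars.** The nonterminals of an MCFG [13] derive tuples of words, and the largest tuple length is the *dimension*. Aiswarya et al. [1] proved that MCFG generate exactly the word languages of MSO-definable systems of bounded special treewidth. These include the standard underapproximations of multi-pushdown automata. Their translation turns the width into the dimension, so the dimension grows whenever an underapproximation is refined.

**The role of the dimension.** For fixed dimension, [1] gives a doubly exponential downward closure NFA and a doubly exponential lower bound. When the dimension belongs to the input, the upper bound stated there is five-fold exponential. The existence of a doubly exponential construction is left open [1, Section 8].

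**Contributions.** Our *first main result* is a set of improved upper bounds. Our *second main result* is a triply exponential lower bound, which answers the open question negatively. In the table, $n$ is the size of the grammar.

| MCFG | Upper bound in [1] | Upper bound here | Lower bound for NFA |
|---|---|---|---|
| unrestricted | five-fold exponential NFA | triply exponential DFA | triply exponential (here) |
| fixed alphabet | five-fold exponential NFA | doubly exponential DFA | doubly exponential [1] |
| fixed dimension | NFA of size $2^{2^{\mathrm{poly}(n)}}$ | NFA of size $2^{2^{O(n)}}$, DFA of size $2^{2^{O(n^2)}}$ | $2^{2^{\Omega(n)}}$ [1] |

The first and third upper bounds also hold for *parallel* MCFG, whose productions may copy. These generate non-semilinear languages such as $\{a^{2^j}\mid j\ge 0\}$.

The construction in [1] cuts derivation trees down to small height, and it repeatedly enlarges the grammar to make this possible. We leave the grammar unchanged. We prove that among sufficiently many consecutive blocks of a word, one can be repeated without leaving $L{\downarrow}$. The automata are then built from membership tests.

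**Application: bounded treewidth.** The constructions apply to systems of bounded *ordinary* treewidth, with the width as part of the input.

**Structure of the paper.** Section 2 fixes notation and Section 3 states the results. Section 4 derives automata from block pumping. Sections 5 and 6 prove the pumping bounds, and Section 7 proves the lower bound. Section 8 treats bounded treewidth.

**Related work.** For context-free grammars, downward closure NFA are exponential and DFA are doubly exponential [2, 3]. For indexed grammars, Mandel, Mascle and Zetzsche [11] recently obtained tight triply and quadruply exponential bounds, respectively. Indexed and multiple context-free languages are incomparable (see [1, Section 2]), so those results do not cover MCFG.

Several ingredients have earlier sources.

- Block pumping originates with Ehrenfeucht, Parikh and Rozenberg [5], and marked positions with Ogden [12]. We pump inside $L{\downarrow}$. For the languages themselves, the strong pumping lemma fails [10].
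- Section 4 adapts the ideal witnesses and small-alphabet witnesses of Zetzsche [15], who also notes that bounding the length of ideals amounts to a pumping lemma.
- Following the flow of components through a loop is the starting point of [1]. Lemma 2.1 is a familiar stabilization argument, in the spirit of [8, 9].
- Fact (F2) in Section 6 is Courcelle's observation for context-free grammars [3].
- The last step of the lower bound is the fooling-set argument for squares used in [1].

## 2. Preliminaries

**Subwords and pumping.** We write $u\preceq v$ if $u$ arises from $v$ by deleting letters, and we compare tuples componentwise. *Factors* are contiguous.

Let $D$ be downward closed. The displayed factor $u$ of a word $xuz$ is *pumpable* if $xu^*z\subseteq D$. Every factor of a pumpable factor is pumpable. A number $\ell\ge1$ is a *pumping constant* of $D$ if, in every factorization $xw_1\cdots w_\ell z$ of a word of $D$, some block $w_i$ is pumpable. Every larger number is then a pumping constant too.

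**Grammars.** A *parallel MCFG* (PMCFG) $G$ has an alphabet $\Sigma\ne\emptyset$, nonterminals of positive arities, a start nonterminal of arity 1, and productions
$$A(s_1,\dots,s_k)\leftarrow B_1(\vec x_1),\dots,B_r(\vec x_r).$$
The variables on the right are pairwise distinct, and each $s_i$ is a word over these variables and $\Sigma$. Substituting tuples derived by $B_1,\dots,B_r$ gives a tuple derived by $A$. The start nonterminal derives the language $L(G)$.

The grammar is an *MCFG* if, in each production, every variable occurs at most once in $s_1\cdots s_k$. Its *rank* is the largest $r$, and its *dimension* $d$ is the largest arity. We write $\sigma=|\Sigma|$. The size $n=|G|$ counts the symbols needed to write down $\Sigma$ and the productions, commas included. So the arities sum to at most $n$.

**Derivation trees.** A derivation tree $t$ has a value $\mathrm{val}(t)$, with components $\mathrm{val}_i(t)$. A *context* is a derivation tree in which one subtree is replaced by a hole. We write $Ct$ for the result of plugging $t$ into $C$. Productions are monotone, so $\mathrm{val}(t)\preceq\mathrm{val}(t')$ implies $\mathrm{val}(Ct)\preceq\mathrm{val}(Ct')$.

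In any tree, a node counts as its own ancestor and descendant. Two nodes are *incomparable* if neither is an ancestor of the other.

**Lemma 2.1.** *Let $s\ge2$. Suppose $\rho$ assigns a value in $[1,k]$ to each integer interval $[a,b]$ with $0\le a<b\le s^k$, and is monotone or antitone under inclusion. Then there are $a_0<\dots<a_s$ such that all $\rho(a_i,a_j)$ with $i<j$ are equal.*

*Proof.* Cut $[0,s^k]$ into $s$ equal parts. If each part has the same value as the whole, then so does every union of consecutive parts, and we are done. Otherwise, repeat inside a part with a different value. The value always moves in the same direction, so this happens at most $k-1$ times. The current interval can therefore always be cut. ∎

## 3. Main results

All upper bounds come from the following pumping lemma.

**Theorem 3.1.** *For every PMCFG $G$, the language $L(G){\downarrow}$ has the pumping constant $2^\kappa$, where*

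*(a) one may always take $\kappa=n\cdot 2^{d(d+2)}$;*

*(b) if $G$ is an MCFG, one may also take $\kappa=c\,n^6\binom{d+\sigma}{d}$, for an absolute constant $c$.*

**Theorem 3.2.** *Given a PMCFG $G$, one can compute an NFA for $L(G){\downarrow}$ in time $2^{2^{O(\kappa)}}$ and a DFA in time $2^{2^{O(\sigma\kappa)}}$. In particular:*

1. *A DFA can always be computed in triply exponential time.*
2. *For fixed dimension, an NFA can be computed in time $2^{2^{O(n)}}$ and a DFA in time $2^{2^{O(\sigma n)}}$.*
3. *For MCFG over a fixed alphabet, a DFA can be computed in time $2^{2^{\mathrm{poly}(n)}}$, with dimension and rank part of the input.*

**Optimality.** By [1, Theorem 3.5], there are MCFG of dimension 2 and size $O(m)$ over two letters whose downward closures need $2^{2^m}$ NFA states. So two exponentials are needed in items 2 and 3. The next theorem shows that three are needed in item 1.

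**Theorem 3.3.** *For all $b,k\ge1$ there is an MCFG $G_{b,k}$ of rank 2, dimension $2bk+2$ and size $O(b^2k^2)$, over $k+3$ letters, such that every NFA for $L(G_{b,k}){\downarrow}$ has at least*
$$2^{2^{(b+1)^k-1}}$$
*states. In particular, $G_{1,k}$ has size $O(k^2)$ and requires $2^{2^{2^k-1}}$ states.*

For these grammars, both $n$ and $\binom{d+\sigma}{d}\le(e(2b+1))^{k+3}$ are bounded by a fixed polynomial in $(b+1)^k$. On the whole family, the top exponents in Theorems 3.2 and 3.3 are therefore polynomially related.

**Comparing downward closures.** The same method gives short counterexamples to inclusion.

**Corollary 3.4.** *For MCFG $G_1,G_2$, deciding $L(G_1){\downarrow}\subseteq L(G_2){\downarrow}$ is in co-2-NEXP. It is in coNEXP for every fixed alphabet, and coNEXP-complete for every fixed bound on the dimension.*

**Bounded treewidth.** The tree automata in the last result are defined in Section 8.

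**Theorem 3.5.** *Given $k$ in unary and a tree automaton describing linearly ordered graphs of treewidth less than $k$, one can compute a DFA for the downward closure of its word language in triply exponential time. For fixed $k$, doubly exponential time suffices.*

## 4. From block pumping to automata

In this section we deduce Theorem 3.2 and Corollary 3.4 from Theorem 3.1. Let $D=L(G){\downarrow}$ have the pumping constant $\ell$.

**Lemma 4.1.** *Whether $w\in D$ can be decided in time $2^{\mathrm{poly}(|w|,n)}$. For MCFG, time $(|w|+2)^{O(n)}$ suffices.*

*Proof.* Let $\Phi$ be the set of words that occur as factors of $w$, so that $|\Phi|\le(|w|+1)^2$. Put $\varphi(u)=\{f\in\Phi\mid f\preceq u\}$. Then $\varphi(uv)=\varphi(u)\varphi(v)\cap\Phi$. Hence a bottom-up saturation computes the $\varphi$-images of the tuples derived by each nonterminal. Each production has at most $2^{|\Phi|n}$ instantiations. Finally, $w\in D$ if and only if $w\in\varphi(u)$ for some $u\in L(G)$.

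For an MCFG, compute instead the set $T_A$ of tuples over $\Phi$ that are $\preceq$ some tuple derived by $A$. A tuple $\vec f$ over $\Phi$ lies in $T_A$ if and only if it is $\preceq$ the head of some $A$-production instantiated with tuples from the sets $T_{B_j}$. Indeed, no variable occurs twice in the head, so an embedding of $\vec f$ assigns a single factor to each variable, with $\varepsilon$ for unused ones. Each production now has at most $|\Phi|^n$ instantiations. ∎

**Nondeterministic automata.** An *atom* is a set $\{a,\varepsilon\}$ with $a\in\Sigma$, or a set $\Gamma^*$ with $\Gamma\subseteq\Sigma$. An *ideal* is a concatenation of atoms. Put $e^{[j]}=a$ for $e=\{a,\varepsilon\}$, and $e^{[j]}=(a_1\cdots a_k)^j$ for $e=\{a_1,\dots,a_k\}^*$.

**Lemma 4.2.** *The set $D$ is a union of ideals with fewer than $2\ell$ atoms. Moreover, $e_1\cdots e_m\subseteq D$ if and only if $e_1^{[\ell]}\cdots e_m^{[\ell]}\in D$.*

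*Proof.* If $xu^\ell z\in D$, then $xu^*z\subseteq D$. Applying this to one starred atom after another proves the second statement.

For the first, let $w\in D$. Choose an ideal with $w\in e_1\cdots e_m\subseteq D$ and $m$ minimal. One exists because $\{w\}{\downarrow}$ is an ideal.

Suppose $m\ge2\ell$. For each $j$, one of the $\ell$ blocks $e_{2i-1}^{[j]}e_{2i}^{[j]}$, $i\le\ell$, is pumpable in $e_1^{[j]}\cdots e_m^{[j]}$. Some $i$ works for infinitely many $j$. Replace $e_{2i-1}e_{2i}$ by $\Gamma^*$, where $\Gamma$ is the set of letters of these two atoms. The new ideal contains $w$, is contained in $D$, and is shorter. This is a contradiction. ∎

**Deterministic automata.** Determinizing the resulting NFA would cost another exponential. We avoid this by using short words as states. Let $K=(\ell+1)^\sigma$.

**Lemma 4.3.** *From a word $u$ of length $K$ one can compute, in time polynomial in $K$, a shorter word $u'$ such that $uz\in D\iff u'z\in D$ for all $z$. The word $u'$ depends only on $u$ and $\ell$.*

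*Proof.* Apply Lemma 2.1 with $s=\ell+1$, letting $\rho(a,b)$ count the distinct letters at positions $a+1,\dots,b$. This gives $u=xw_1\cdots w_{\ell+1}y$, where all $w_i$ have the same set of letters $\Gamma$. Let $u'=xw_1\cdots w_\ell y$.

Clearly $uz\in D$ implies $u'z\in D$. Conversely, if $u'z\in D$, then some $w_i$ is pumpable in it. Hence $x\Gamma^*yz\subseteq D$, and $uz\in D$. ∎

*Proof of Theorem 3.2.* Let $\ell=2^\kappa$, which is at least $n$. For the NFA, enumerate the $2^{O(\sigma\ell)}$ ideals with fewer than $2\ell$ atoms. Test each one with Lemmas 4.2 and 4.1, and take the union of those contained in $D$. This takes time $2^{\mathrm{poly}(\ell)}$.

The states of the DFA are the words shorter than $K$, and $\varepsilon$ is initial. Reading $a$ in state $u$ leads to $ua$ if $|ua|<K$, and to $(ua)'$ otherwise. A state is final if it belongs to $D$. Lemma 4.3 gives correctness, and Lemma 4.1 gives the time bound $2^{\mathrm{poly}(K)}$.

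Items 1 and 2 follow from Theorem 3.1(a). Item 3 follows from Theorem 3.1(b), since $\binom{d+\sigma}{d}\le(d+1)^\sigma$. ∎

*Proof of Corollary 3.4.* Take a common alphabet and a common pumping constant $\ell$. Lemma 4.3 applies to both closures at once, so a shortest counterexample has length less than $K$. Guess it, and verify it in time $(K+2)^{O(|G_1|+|G_2|)}$ by Lemma 4.1. This time is doubly exponential in general, and exponential when the alphabet or the dimension is fixed. The problem is coNEXP-hard already for context-free grammars [15]. ∎

## 5. Block pumping for parallel MCFG

We now prove Theorem 3.1(a). Repeating a loop of a derivation tree need not produce a superword, because the loop may move or discard components. We will find a loop in which everything passed upward travels through components that are only permuted. A suitable power of that loop loses nothing.

### 5.1 Markings and unfoldings

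Let $D=L(G){\downarrow}$. A set of marked positions in a word of $L(G)$ is *rigid* if no factor containing two marks is pumpable.

**Lemma 5.1.** *If every rigid marking has fewer than $\ell$ marks, then $\ell$ is a pumping constant of $D$.*

*Proof.* Suppose $xw_1\cdots w_\ell z\in D$ has no pumpable block. Embed it part by part into a word $x'w'_1\cdots w'_\ell z'\in L(G)$. No $w_i'$ is pumpable, and in particular none is empty. Mark the first position of each $w'_i$. A factor with two marks contains some $w_i'$, so this marking is rigid. ∎

Fix a derivation tree $t$ of a word $w\in L(G)$, and a rigid marking of $w$.

An *entry* is a pair $(v,i)$, where $v$ is a node of $t$ with nonterminal $A$ and $i$ is at most the arity of $A$. Its *type* is $(A,i)$. There are at most $n$ types. If the production at $v$ has head $A(s_1,\dots,s_k)$, then each variable in $s_i$ stands for an entry at a child of $v$. We say that $(v,i)$ *calls* that entry. A *track* is a sequence of entries in which each calls the next.

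The *unfolding* $U$ is an ordered tree whose vertices are *tokens* and letters. Each token sits at an entry and inherits its type. The root of $U$ is a token at the only entry of the root of $t$. A token at $(v,i)$ has one child for each symbol of $s_i$: a letter for a terminal, and a token at the called entry for a variable.

The letters of $U$ are the positions of $w$. Those below a token $y$ form a factor $\mathrm{val}(y)$ of $w$. The *weight* $\mathrm{wt}(y)$ of a vertex is the number of marks below it. A *fork* is a token with at least two children of positive weight.

### 5.2 Few forks on each branch

Put $h=2^{d(d+2)}$.

**Lemma 5.2.** *No branch of $U$ contains more than $h$ forks of the same type.*

*Proof.* Suppose a branch has $h+1$ forks of type $(A,q)$. They sit at nodes $v_0,\dots,v_h$ on one branch of $t$, listed from top to bottom.

*Choosing the loop.* Let $\rho(a,b)$ be the largest number of pairwise disjoint tracks from $v_a$ to $v_b$. This number lies in $[1,d]$ and is antitone under inclusion of intervals. Apply Lemma 2.1 with $s=4\cdot2^d$, noting that $s^d=h$. We obtain $a_0<\dots<a_s$ on which $\rho$ has a constant value $k$.

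Fix $k$ disjoint tracks from $v_{a_0}$ to $v_{a_s}$, and call them *rails*. At each node $v_{a_i}$ the rails occupy one of at most $2^d$ sets of indices. So there are five such nodes $u_0,\dots,u_4$, from top to bottom, at which they occupy the same set. Since there are at most $k$ disjoint tracks from $u_3$ to $u_4$,
$$\text{every track from $u_3$ to $u_4$ meets a rail.}\tag{1}$$

Write the subtree at $u_0$ as $CEr$. Here $C$ is the context from $u_0$ to $u_3$, $E$ is the context from $u_3$ to $u_4$, and $r$ is the subtree at $u_4$. Let $y$ and $y'$ be our forks at $u_0$ and $u_3$, and write $\mathrm{val}(y)=\alpha\,\mathrm{val}(y')\,\beta$.

Each of our forks at $u_0,u_1,u_2$ has a child of positive weight off the branch. So $\alpha$ and $\beta$ together contain three marks, and one of them contains two. We reach a contradiction by showing that both are pumpable.

*Inserting loops loses nothing.* Let $p=k!$. We claim that every $A$-rooted tree $r'$ satisfies
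$$\mathrm{val}(Er')\preceq\mathrm{val}\big(E(CE)^pr'\big).\tag{2}$$
For a node $v$ on the path from $u_3$ to $u_4$, split $E=E_1E_2$ at $v$. Call the entry $(v,i)$ *good* if
$$\mathrm{val}_i(E_2r')\preceq\mathrm{val}_i\big(E_2(CE)^pr'\big),$$
and *bad* otherwise.

Entries on rails are good. To see this, note that $E_2(CE)^pr'=(E_2CE_1)^pE_2r'$. The rails occupy the same indices at $u_4$ and at $u_0$. Their pieces therefore join into $k$ disjoint tracks through $E_2CE_1$, which permute the rail indices of $v$. So $(E_2CE_1)^p$ has a track from each rail index $i$ at its root to the same index at its hole. This makes $(v,i)$ good.

By monotonicity, a bad entry at $v\ne u_4$ calls a bad entry at the next node of the path. A bad entry at $u_3$ would thus start a track of bad entries ending at $u_4$, contrary to (1). This proves (2).

*Pumping.* Let $r_j=E(CE)^{pj}r$. By (2), $\mathrm{val}(r_0)\preceq\mathrm{val}(r_1)\preceq\cdots$. The words $\alpha$ and $\beta$ arise by substituting $\mathrm{val}(r_0)$ into patterns that depend only on $C$ and the chosen branch. Hence
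$$\mathrm{val}(Cr_j)\succeq\mathrm{val}(Cr_0)\qquad\text{and}\qquad\mathrm{val}_q(Cr_j)\succeq\alpha\,\mathrm{val}_q(r_j)\,\beta .$$
Our branch gives both $C$ and $E$ a track from index $q$ to index $q$. Since $r_{j+1}=E(CE)^{p-1}Cr_j$, it follows that $\mathrm{val}_q(r_{j+1})\succeq\mathrm{val}_q(Cr_j)$. By induction,
$$\mathrm{val}_q(Cr_j)\succeq\alpha^{j+1}\,\mathrm{val}(y')\,\beta^{j+1}.$$

Write $w=x\,\mathrm{val}(y)\,z$ and replace the subtree at $u_0$ by $Cr_j$. No component at $u_0$ decreases. So the new tree derives a superword of $x\alpha^{j+1}\mathrm{val}(y')\beta^{j+1}z$. Thus $\alpha$ and $\beta$ are pumpable. ∎

*Proof of Theorem 3.1(a).* For a type $\tau=(A,i)$, let $m_\tau$ be the largest length of $s_i$ in an $A$-production. Then $\sum_\tau m_\tau<n$.

Assume there is at least one mark. Walk from the root of $U$ to a marked letter, always choosing a heaviest child. The weight drops only at forks, and at a fork of type $\tau$ it drops by a factor of at most $m_\tau\le2^{m_\tau}$. By Lemma 5.2, the number of marks is at most $\prod_\tau2^{hm_\tau}<2^{hn}$. Now apply Lemma 5.1. ∎

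## 6. Block pumping over small alphabets

We turn to Theorem 3.1(b), keeping $t$, $U$, $h$ and the rigid marking. Now $G$ is an MCFG, so each entry carries at most one token, and each node carries at most $d$ tokens.

Here we use a second way to pump. Some tokens can produce every word over their alphabet, up to subwords. If such tokens account for everything a subtree contributes to $w$, we may discard that subtree and use its place to enlarge one of them. We show that this situation arises after a number of branchings that is polynomial for fixed $\sigma$.

### 6.1 Heavy nodes branch

The weight $\mathrm{wt}(v)$ of a node $v$ of $t$ is the total weight of its tokens. Put $B=hn^2$ and $F=2dB^{d^2}$. By Lemma 5.2, a branch of $U$ has at most $hn$ forks. These have at most $B$ children altogether.

**Lemma 6.1.** *If $e\ge1$ and $\mathrm{wt}(v)\ge F^{e+1}$, then $v$ has $d+1$ pairwise incomparable descendants of weight at least $F^e$.*

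We call such a set of nodes a *fan* of $v$.

*Proof.* Let $\theta=F^e\ge2$. Call a node or vertex *heavy* if its weight is at least $\theta$. We first show by induction on $k$ that if the subtree of $U$ at $y$ has at most $k$ heavy vertices at each depth, then $\mathrm{wt}(y)\le\theta B^k$.

This is clear if $y$ is not heavy. Otherwise, take the path from $y$ to a deepest heavy descendant $y'$. The vertex $y'$ is a fork, since all its children are lighter. Every mark below $y$ therefore lies in a subtree that hangs off the path at a fork. There are at most $B$ such subtrees. Each has at most $k-1$ heavy vertices per depth, because the path uses one at every depth where any exist. Induction gives the claim.

If $v$ had no fan, then there would be at most $d$ heavy nodes below $v$ at each depth, and hence at most $d^2$ heavy tokens. This would give $\mathrm{wt}(v)\le d\theta B^{d^2}<F^{e+1}$. ∎

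### 6.2 Full tokens

For a type $\tau=(A,i)$, let $D_\tau$ be the downward closure of the set of $i$-th components of tuples derived by $A$. For a token $y$ of type $\tau$, put $D_y=D_\tau$, and let $\Gamma_y$ be the set of letters occurring in $D_y$. We call $y$ *full* if $D_y=\Gamma_y^*$. We use two facts.

- **(F1)** If $y'$ is a descendant of $y$, then $D_{y'}\subseteq D_y$. This holds because the subtree of $t$ at the node of $y'$ can be replaced by any tree with the same root nonterminal.
- **(F2)** If $y$ has descendants $y',y''$ at incomparable nodes with $D_{y'}=D_{y''}=D_y$, then $y$ is full. Here the two subtrees can be replaced independently, so $D_yD_y\subseteq D_y$.

**Lemma 6.2.** *If $e\ge1$ and $\mathrm{wt}(v)\ge F^{e+n}$, then $v$ has a descendant $v'$ of weight at least $F^e$ with the following property: every downward path in $U$ from a token at $v$ to a token at $v'$ contains a full token.*

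*Proof.* Let $\eta(y)\in[1,n]$ be the number of types $\tau$ with $D_\tau\subseteq D_y$. By (F1), a descendant $y'$ of $y$ satisfies $\eta(y')\le\eta(y)$, with equality only if $D_{y'}=D_y$. Call a token at or below $v$ *exposed* if the path to it from its ancestor at $v$, endpoints included, contains no full token.

Start at $v$. While the current node has exposed tokens, let $m$ be their largest $\eta$-value, and take a fan. By (F2), an exposed token with value $m$ has descendants with value $m$ at no more than one member of the fan. There are at most $d$ such tokens, and the fan has $d+1$ members. Exposed tokens at a member descend from exposed tokens at the current node. So at some member, all exposed tokens have value below $m$. Move there.

After at most $n$ moves there are no exposed tokens. Each move lowers the exponent in the weight bound by one. ∎

A *cover* of a node $v$ is an inclusion-minimal set $Y$ of full tokens such that every token at $v$ has an ancestor in $Y$. By minimality, $|Y|\le d$, the members of $Y$ are pairwise incomparable in $U$, and they sit at ancestors of $v$. We say that $y\in Y$ *survives* at a node $u$ if it has a descendant $y'$ at $u$ with $D_{y'}=D_y$.

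**Lemma 6.3.** *Let $Y$ be a cover of a node $v$ with $\mathrm{wt}(v)\ge F^2$. In every fan of $v$, there is a node at which some $y\in Y$ does not survive.*

*Proof.* Suppose not. Assign distinct members $u_y$ of the fan to the tokens $y\in Y$, and fix $j\ge1$. Each $y$ has a descendant $y'$ at $u_y$ with $D_{y'}=\Gamma_y^*$, and this set contains $\mathrm{val}(y)^j$. So the subtree at $u_y$ can be replaced by one that gives $y'$ a superword of $\mathrm{val}(y)^j$. The nodes $u_y$ are incomparable, so we can make all these replacements at once.

Every token at a node $u_y$ descends from a token at $v$, and hence from a member of $Y$. Thus $w$ changes only inside the disjoint factors $\mathrm{val}(y)$, $y\in Y$, and each of them becomes a superword of $\mathrm{val}(y)^j$. As $j$ was arbitrary, all these factors are pumpable. But together they contain at least $\mathrm{wt}(v)>d$ marks, so one contains two. This contradicts rigidity. ∎

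### 6.3 Counting covers

*Proof of Theorem 3.1(b).* The *profile* of a cover is $(c_\sigma,\dots,c_0)$, where $c_i$ counts its members $y$ with $|\Gamma_y|=i$. These numbers sum to at most $d$. So the number of profiles is at most
$$N=\binom{d+\sigma+1}{d}\le(d+1)\binom{d+\sigma}{d}.$$

Suppose $v$ has a cover $Y$ and weight at least $F^{e+n+1}$, with $e\ge1$. We find a node of weight at least $F^e$ that has a cover of lexicographically smaller profile.

By Lemmas 6.1 and 6.3, some $y\in Y$ does not survive at some descendant $u$ of $v$ of weight at least $F^{e+n}$. Apply Lemma 6.2 to $u$, obtaining $v'$. Every token at $v'$ that descends from $y$ has a full ancestor $y'$ at or below $u$. Since $y$ does not survive at $u$, (F1) gives $D_{y'}\subsetneq D_y$. Both tokens are full, so $\Gamma_{y'}\subsetneq\Gamma_y$. Replace $y$ in $Y$ by these tokens $y'$, and pass to a minimal subset that covers $v'$. Its profile is smaller, as required.

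Now suppose there were at least $F^{(N+1)(n+1)}$ marks. Lemma 6.2, applied to the root, gives a node that has a cover and weight at least $F^{N(n+1)+1}$. Repeating the step above $N$ times produces $N+1$ distinct profiles, which is impossible.

By Lemma 5.1, $F^{(N+1)(n+1)}$ is a pumping constant. Since $\log F=O(n^4)$, the theorem follows. ∎

## 7. The triply exponential lower bound

In this section we prove Theorem 3.3. We would like to force derivation trees to be complete binary trees of exponential height, by running a counter along every branch. Our grammar will not forbid incorrect counting. Instead, it produces a *certificate*, and any mistake deletes a part of the certificate that cannot be recovered elsewhere. Nested separators prevent that recovery. They also make the alphabet grow, as Theorem 3.2(3) says it must.

**The grammar.** Let $m=bk$. An index $i\in[1,m]$ has *level* $\lambda(i)=\lceil i/b\rceil$. Put $\mu(i)=b(\lambda(i)-1)$, so that $1,\dots,\mu(i)$ are the indices of lower level. The alphabet is $\{0,1,\diamond,\#_1,\dots,\#_k\}$.

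Apart from the start symbol, there is one nonterminal $A$, with components $P_1,\dots,P_m$, $Z_1,\dots,Z_m$, $V$ and $W$. For each $j\in[1,m]$ it has a production of *index* $j$ with two children of nonterminal $A$. We write their components with one and two primes. It also has two productions without children, both of index $m+1$. In a production of index $j$,

$$P_i=\begin{cases}P_i'P_i''&\text{if } j<i,\\ \#Z_i'\,\#Z_i''\;\#P_1'\,\#P_1''\cdots\#P'_{\mu(i)}\,\#P''_{\mu(i)}&\text{if } j=i,\text{ where }\#=\#_{\lambda(i)},\\ \varepsilon&\text{if } j>i,\end{cases}$$

$$Z_i=\begin{cases}Z_i'Z_i''&\text{if } j\le\mu(i),\\ \varepsilon&\text{if } \mu(i)<j\le i,\\ 1&\text{if } j>i.\end{cases}$$

For $j\le m$ we set $V=V'V''$ and $W=W'W''$. The two childless productions set $V=W=0$ and $V=W=1$, respectively. The start production takes one tuple of $A$ and outputs
$$P_1\diamond P_2\diamond\cdots\diamond P_m\diamond V\diamond W.$$

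No variable is used twice. In the production of index $j\le m$, the component $P_j$ uses the children's $Z_j$ and their $P_i$ with $i\le\mu(j)$. All other components $P_i$ and $Z_i$ use variables only if $i>j$, and then only their own. So this is an MCFG of the stated rank, dimension and size.

We write $P_i(t)$, $Z_i(t)$, $V(t)$, $W(t)$ for the components of an $A$-rooted tree $t$. By induction on $t$,
$$Z_i(t)\in1^*,\qquad P_i(t)\in\{1,\#_1,\dots,\#_{\lambda(i)}\}^*,\qquad V(t)=W(t)\in\{0,1\}^*.\tag{3}$$

**Correct trees and certificates.** Define sequences of indices by $\omega_0=\varepsilon$ and $\omega_i=\omega_{i-1}\,i\,\omega_{\mu(i)}$, and let $h_i=|\omega_i|$. Each of the $b$ indices of level $\lambda$ adds $h_{b(\lambda-1)}+1$ to the length. Hence $h_{b\lambda}+1=(b+1)(h_{b(\lambda-1)}+1)$, and so
$$h_m=(b+1)^k-1.$$

An $A$-rooted tree is *$i$-correct* if, on every branch, the sequence of indices starts with $\omega_i$ followed by an index greater than $i$. Every tree is $0$-correct. With $\#=\#_{\lambda(i)}$, define the certificates
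$$z_i=1^{2^{h_{\mu(i)}}},\qquad g_i=\big(\#z_i\,\#z_i\;\#g_1\,\#g_1\cdots\#g_{\mu(i)}\,\#g_{\mu(i)}\big)^{2^{h_{i-1}}}.$$

**Lemma 7.1.** *For $i\in[0,m]$ and an $A$-rooted tree $t$, the following are equivalent:*

*(a) $t$ is $i$-correct;*

*(b) $P_j(t)=g_j$ for all $1\le j\le i$;*

*(c) $g_j\preceq P_j(t)$ for all $1\le j\le i$.*

*Proof.* We use strong induction on $i$. The case $i=0$ is trivial. For $i\ge1$, each condition implies the same condition for $i-1$. So we may assume that $t$ is $(i-1)$-correct and that $P_j(t)=g_j$ for all $j<i$.

Call the $2^{h_{i-1}}$ nodes at depth $h_{i-1}$ the *frontier*. They have indices at least $i$, and all nodes above them have indices below $i$. Thus $P_i(t)$ is the concatenation of the $P_i$-components of the frontier nodes.

Similarly, if a tree $t'$ is $\mu(i)$-correct, then $Z_i(t')$ has one letter for each node at depth $h_{\mu(i)}$ whose index exceeds $i$. For such $t'$,
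$$z_i\preceq Z_i(t')\iff Z_i(t')=z_i\iff\text{all nodes at depth $h_{\mu(i)}$ have index greater than $i$.}\tag{4}$$

(a)⇒(b). All frontier nodes have index $i$. The subtrees at their children are $\mu(i)$-correct and satisfy the last condition of (4). The induction hypothesis for $\mu(i)$ now gives $P_i(t)=g_i$.

(b)⇒(c) is immediate.

(c)⇒(a). Count the letter $\#=\#_{\lambda(i)}$. By (3), a frontier node of index $i$ contributes exactly $2\mu(i)+2$ occurrences to $P_i(t)$. A frontier node of larger index contributes none. The word $g_i$ has $2^{h_{i-1}}(2\mu(i)+2)$ occurrences. So all frontier nodes have index $i$, and the two words have equally many occurrences of $\#$.

An embedding of $g_i$ into $P_i(t)$ must therefore match these occurrences in order. Consequently, each subtree $t'$ at a child of a frontier node satisfies $z_i\preceq Z_i(t')$, and $g_j\preceq P_j(t')$ for all $j\le\mu(i)$. By induction, $t'$ is $\mu(i)$-correct. By (4), the index after $\omega_{\mu(i)}$ on each of its branches exceeds $i$. Hence $t$ is $i$-correct. ∎

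*Proof of Theorem 3.3.* Let $M=2^{h_m}$ and $g=g_1\diamond\cdots\diamond g_m\diamond$. The $m$-correct trees are the complete binary trees of height $h_m$ whose inner nodes follow $\omega_m$. Their $M$ leaves carry arbitrary bits. So by Lemma 7.1, $g\,u\diamond u\in L(G_{b,k})$ for every $u\in\{0,1\}^M$.

Conversely, let $u,v\in\{0,1\}^M$, and suppose that $g\,u\diamond v$ embeds into the word obtained from an $A$-rooted tree $t$. Both words contain exactly $m+1$ letters $\diamond$, so the embedding matches them. By Lemma 7.1, $t$ is $m$-correct. Then $V(t)=W(t)$ has length $M$, which forces $u=v$.

In an NFA for the downward closure, fix an accepting run on each word $g\,u\diamond u$, and record its state after $gu$. If two words $u\ne v$ gave the same state, the NFA would accept $g\,u\diamond v$. So there are at least $2^M$ states. ∎

## 8. Application: systems of bounded treewidth

**Terms and automata.** As in [1], we consider graphs with vertex labels in $\Sigma\cup\{\varepsilon\}$ and several edge relations, one of which is called Succ. If Succ is the successor relation of a linear order, the graph is *linearly ordered* and spells a word.

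Graphs are built by terms that use $k$ colors, each carried by at most one vertex. Starting from the empty graph, a term may add a vertex with an unused color, add an edge between colored vertices, uncolor a vertex, or join two graphs.

In [1], the operands of a join must have disjoint colors, which gives special treewidth. We let a join identify equally colored vertices, provided their labels agree. These terms describe all graphs of treewidth less than $k$, and MSO sentences translate into tree automata over them [4]. The *word language* of a bottom-up tree automaton $\mathcal A$ consists of the words of the linearly ordered graphs denoted by terms it accepts.

That such languages are multiple context-free can be deduced from classical results [4, 6, 14]. We need a size bound, which we obtain by adapting the summaries of [1, Section 4].

**Lemma 8.1.** *An MCFG of dimension $k+1$ and rank at most 2 for the word language of $\mathcal A$ can be computed in time $\mathrm{poly}(|\mathcal A|)\cdot(k+\sigma)^{O(k)}$.*

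*Proof.* Call a colored graph *viable* if Succ partitions it into directed paths, at most one of which starts at an uncolored vertex. If a term denotes a linearly ordered graph, then all its subterms denote viable graphs. This is because they denote subgraphs, and an uncolored vertex never gains an edge.

A *stretch* is a maximal Succ-path of uncolored vertices. In a viable graph, all but at most one stretch directly follow a colored vertex. We name a stretch by that color, or by $0$ in the exceptional case. The *summary* of the graph keeps only the Succ-edges and contracts each stretch to one unlabeled vertex. It has at most $2k+1$ vertices, so there are $(k+\sigma)^{O(k)}$ summaries.

Operations affect only colored vertices. So the summaries of the operands determine whether the result is defined and viable, and if so they determine its summary. They also express each new stretch as a concatenation of old stretches and, possibly, the vertex that has just been uncolored. No old stretch is used twice.

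Take a nonterminal $(q,S)$ of arity $k+1$ for each state $q$ and summary $S$. Its components hold the words of the stretches, with $\varepsilon$ for absent ones. Each transition of $\mathcal A$, together with summaries for its operands that give a viable result, yields the production just described. By induction on terms, $(q,S)$ derives exactly the tuples of those terms that reach $q$, have summary $S$, and have only viable subterms.

Finally, add a start production for each accepting $q$ and each $S$ that is a single, possibly empty, path. It concatenates the stretches and the labels of the colored vertices in path order. ∎

*Proof of Theorem 3.5.* Apply Theorem 3.2 to the grammar of Lemma 8.1. By Theorem 3.1(a),
$$\sigma\kappa\le\mathrm{poly}(|\mathcal A|)\cdot(k+\sigma)^{O(k)}\cdot2^{O(k^2)}.$$
This is exponential in the input, and polynomial for fixed $k$. ∎

## 9. Conclusion

Downward closures of MCFG require triply exponential automata, whether deterministic or not. The third exponential appears only when both the dimension and the alphabet grow.

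Some finer questions remain. For unrestricted alphabets, the dependence of the top exponent on $d$ lies between $2^{\Omega(d)}$ and $2^{O(d^2)}$. We have not shown that the co-2-NEXP bound of Corollary 3.4 is tight. Finally, Section 6 relies on the absence of copying, and we do not know whether parallel MCFG over a fixed alphabet admit doubly exponential NFA.

## References

1. C. Aiswarya, P. Baumann, P. Saivasan, L. Schütze, G. Zetzsche. Bounded treewidth, multiple context-free grammars, and downward closures. POPL 2026. arXiv:2512.01973.
2. G. Bachmeier, M. Luttenberger, M. Schlund. Finite automata for the sub- and superword closure of CFLs: descriptional and computational complexity. LATA 2015.
3. B. Courcelle. On constructing obstruction sets of words. *Bull. EATCS* 44, 1991.
4. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
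5. A. Ehrenfeucht, R. Parikh, G. Rozenberg. Pumping lemmas for regular sets. *SIAM J. Comput.* 10, 1981.
6. J. Engelfriet, L. Heyker. The string generating power of context-free hypergraph grammars. *J. Comput. Syst. Sci.* 43, 1991.
7. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.*, 1952.
8. G. Jacob. Un théorème de factorisation des produits d'endomorphismes de $K^N$. *J. Algebra* 63, 1980.
9. I. Jecker. A Ramsey theorem for finite monoids. STACS 2021.
10. M. Kanazawa, G. Kobele, J. Michaelis, S. Salvati, R. Yoshinaka. The failure of the strong pumping lemma for multiple context-free languages. *Theory Comput. Syst.* 55, 2014.
11. R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026. arXiv:2601.19466.
12. W. Ogden. A helpful result for proving inherent ambiguity. *Math. Systems Theory* 2, 1968.
13. H. Seki, T. Matsumura, M. Fujii, T. Kasami. On multiple context-free grammars. *Theor. Comput. Sci.* 88, 1991.
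14. D. Weir. Linear context-free rewriting systems and deterministic tree-walking transducers. ACL 1992.
15. G. Zetzsche. The complexity of downward closure comparisons. ICALP 2016. arXiv:1605.03149.
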